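# Locally optimal RNA secondary structures on random sequences: expected and typical counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fusy and Clote enumerated locally optimal RNA secondary structures in the homopolymer model, where any two bases can pair. We remove this assumption. For every alphabet, pairing rule and letter distribution, we determine the asymptotic expected number of locally optimal structures and prove a Gaussian law for their number of base pairs. The expectation is exponentially larger than the "stickiness" value previously proposed for it. We then prove that almost every sequence has the same exponential growth rate, with an error term that is optimal up to logarithms. If some letter does not pair with itself, as in RNA, this typical rate is strictly smaller than the rate of the expectation.

## 1. Introduction

### Definitions

Fix a finite alphabet Σ, a nonempty symmetric pairing relation ⋈ on Σ, and a probability distribution ν with all $\nu_a>0$. Put
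$$\nu(w)=\prod_i\nu_{w_i},\qquad p=\sum_{a\bowtie b}\nu_a\nu_b .$$
Let $W_n$ be the first $n$ letters of an infinite i.i.d. sequence with law ν. Fix integers $\theta,\tau\ge0$.

A *matching* is a set of noncrossing arcs $(i,j)$, $i<j$, with distinct endpoints. Unmatched positions are *free*. An arc is *allowed* in the word $w$ if $w_i\bowtie w_j$ and $j-i>\theta$.

The arcs $(i,j)$ and $(i+1,j-1)$ are *stacked* on each other. A *run* is a sequence $(i,j),(i+1,j-1),\dots,(i+r,j-r)$. Its left endpoints and its right endpoints form two intervals, called its *strands*. A *stem* of a matching is a maximal run in it.

A *structure* on $w$ is a matching of allowed arcs in which every stem has at least $\tau+1$ arcs. An *extension* of a matching is an allowed arc with free endpoints that is stacked on an arc of the matching.

We treat both notions of local optimality from [FC].

* **Model S** (saturated structures, Nussinov energy): $\tau=0$, and no allowed arc can be added to the structure.
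* **Model G** (G-saturated structures, base stacking energy): $\tau\ge0$, and the structure has no extension.

In either model, let $N(w)$ be the number of locally optimal structures on $w$, and let $F(w)=\log N(w)$. Then $1\le N(w)\le3^{|w|}$.

### Previous results

Clote [C] and Clote, Kranakis, Krizanc and Salvy [CKKS] obtained asymptotics for model S on a homopolymer. Fusy and Clote [FC, Propositions 1 and 2] treated both models and all thresholds. They gave each locally optimal *homopolymer* structure $S$ the stickiness weight $p^{|S|}$. They proved that the total weight is asymptotic to $c_{\rm st}\gamma_{\rm st}^{\,n}n^{-3/2}$ and that $|S|$ is asymptotically Gaussian.

To my knowledge these are still the strongest asymptotic counts. Related work such as [JN, CKK] also concerns homopolymers. For actual sequences there are counting algorithms and numerical studies [EG, WC, LC].

In [FC] the stickiness count is interpreted as $\mathbb E N(W_n)$. This is correct for unrestricted structures, but not for locally optimal ones, because an arc can also be blocked by its letters. For example, if $\theta=1$, every word of length 3 has exactly one saturated structure, whereas the stickiness count is $p$.

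For random sequences, Gadgil and Krishnapur [GK] proved a law of large numbers and concentration for a different quantity, the maximum number of base pairs. Liu and Bundschuh [LB] compared quenched and annealed averages over all structures in two-letter models, using exact annealed correlations and simulations.

### New results

The following theorems hold in both models and for all thresholds.

**Theorem A (expected count).**

1. $\mathbb E N(W_n)\sim c\,\gamma^n n^{-3/2}$, with $c$ and $\gamma$ given by (2) and (3) below.
2. Choose a word $w$ of length $n$ together with a locally optimal structure $S$ on it, with probability proportional to $\nu(w)$. There are $\mu,\sigma>0$ such that $(|S|-\mu n)/(\sigma\sqrt n)$ converges in law to a standard Gaussian.
3. If $p<1$, then $\gamma>\gamma_{\rm st}$.

The proofs of parts 1 and 2 also allow any fixed positive weight per arc. The one-letter case then gives the results of [FC] quoted above.

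For uniform RNA with the pairs AU, GC and GU, so that $p=3/8$, the rates in model G are as follows.

| $(\theta,\tau)$ | stickiness rate $\gamma_{\rm st}$ | true rate $\gamma$ |
|---|---|---|
| (1, 0) | 1.827 | 1.961 |
| (3, 0) | 1.668 | 1.782 |
| (3, 1) | 1.291 | 1.390 |

**Theorem B (typical count).** There is a constant $\gamma_q>1$ such that, almost surely,
$$\log N(W_n)=n\log\gamma_q+O\big(\sqrt n\,\log^{3/2}n\big).$$
Moreover, $\operatorname{Var}\log N(W_n)=O(n\log^2n)$.

Let $\gamma_{\max}=\lim_n\max_{|w|=n}N(w)^{1/n}$. The limit exists by Lemma 1(a) below.

**Theorem C (strict gap and sharpness).** Suppose that some letter does not pair with itself.

1. We have $\gamma_q<\gamma<\gamma_{\max}$.
2. The quantity $(\log N(W_n)-n\log\gamma_q)/\sqrt n$ does not tend to 0 in probability.
3. For every $\eta>0$ there is $c_\eta>0$ such that $\operatorname{Var}\log N(W_n)\ge c_\eta n$ for a set of $n$ of lower density at least $1-\eta$.

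So almost every RNA sequence has exponentially fewer locally optimal structures than the average. Also, no formula of the form $c\,\beta^n n^{\alpha}$ can describe a typical sequence.

Theorem A extends the tree decomposition of [FC]. The main new ingredients are an insertion inequality valid in every context (Lemma 2) and an analysis of long repetitions of one letter (Section 5).

We use McDiarmid's inequality [M]: if changing one of $n$ independent variables changes $g$ by at most $d$, then
$$\mathbb P(|g-\mathbb Eg|\ge t)\le2e^{-2t^2/(nd^2)}.$$

## 2. Proof of Theorem A

### Loops

A *component* is a word with a locally optimal structure in which the first and last positions are paired together. It consists of an outer stem enclosing an *inner loop*
$$s_0\circ s_1\circ\cdots\circ s_k .$$
The *segments* $s_i\in\Sigma^*$ consist of free letters, and each symbol ∘ stands for a child component. A whole structure is described in the same way by its *exterior loop*.

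An inner loop cannot be the single symbol ∘, since stems are maximal. If $k=0$, it must have $|s_0|\ge\theta$. Local optimality is equivalent to the following further conditions on each loop.

* **Model S.** Two letters of the loop do not pair, unless they lie in the same segment at distance at most θ.
* **Model G.** For $1\le i\le k$, the last letter of $s_{i-1}$ does not pair with the first letter of $s_i$. In an inner loop, the last letter of $s_k$ also does not pair with the first letter of $s_0$, unless $k=0$ and $|s_0|\le\theta+1$. Conditions involving an empty segment are void.

The permitted inner loops form a regular language, and so do the permitted exterior loops. In model S, an automaton remembers the last θ letters of the current segment and the set of all earlier letters. In model G, it remembers boundedly many initial and recent symbols. Both languages are closed under reversal.

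Give a letter $a$ the weight $\nu_az$, and give ∘ the weight $y$. Let $L(z,y)$ and $\Psi(z,y)$ be the rational generating series of the permitted inner and exterior loops. We need two properties.

1. *Their sets of positive convergence points are open.* Indeed, convergence is equivalent to the weighted transition matrix of a trimmed deterministic automaton having spectral radius less than 1.
2. *Coefficientwise, $y^2\Psi\le L$.* Indeed, adding ∘ at both ends of a permitted exterior loop gives a permitted inner loop.

Let ζ mark arcs. The series $Y$ of components and the series $Z$ of all locally optimal structures, with words weighted by ν, satisfy
$$Y=\Phi(z,Y,\zeta),\qquad Z=\Psi(z,Y),\qquad \Phi=XL,\qquad X=\frac{(p\zeta z^2)^{\tau+1}}{1-p\zeta z^2}.\tag{1}$$
Unless ζ is displayed, we take $\zeta=1$. Thus $[z^n]Z=\mathbb EN(W_n)$.

### The singularity

The radius of convergence ρ of $Y$ is positive because $N(w)\le 3^{|w|}$. It is finite because $Y\ge z^\theta X$ coefficientwise.

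The loop ∘∘ is permitted, so $Y\ge XY^2$ on $(0,\rho)$. Hence $y_0=Y(\rho)$ is finite, and monotone convergence gives $\Phi(\rho,y_0)=y_0$. By the two properties above, Φ and Ψ converge beyond $(\rho,y_0)$.

On $(0,\rho)$ we have $Y'(1-\Phi_y)=\Phi_z>0$, so $\Phi_y(\rho,y_0)\le1$. If this inequality were strict, the implicit function theorem would continue $Y$ analytically through ρ, contrary to Pringsheim's theorem. Therefore
$$\Phi(\rho,y_0)=y_0,\qquad \Phi_y(\rho,y_0)=1.\tag{2}$$
Childless loops of lengths θ and $\theta+1$ are both permitted, so $Y$ is aperiodic. Also $\Phi_{yy}>0$ and $\Phi(0,y)=0$.

These are the hypotheses of the smooth implicit-function theorem and its version with a parameter ([FS, Theorem VII.3], [D, §2.2]). Its conclusion is that, for ζ near 1,
$$Y=g(z,\zeta)-h(z,\zeta)\sqrt{1-z/\rho(\zeta)}$$
near $z=\rho$, and that $Y$ has no other singularity in a slightly larger disc. Here $g$, $h$ and $\rho(\cdot)$ are analytic, and $h(\rho,1)^2=2\rho\Phi_z/\Phi_{yy}$.

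Since Ψ converges beyond $(\rho,y_0)$ and $\Psi_y>0$, the series $Z$ has a singularity of the same form. Singularity analysis proves part 1, with
$$\gamma=\frac1\rho,\qquad c=\Psi_y\sqrt{\frac{\rho\,\Phi_z}{2\pi\,\Phi_{yy}}}\quad\text{evaluated at }(\rho,y_0).\tag{3}$$

### The Gaussian law

Define the *Boltzmann law* on components by
$$\mathbb P(w,S)=\nu(w)\rho^{|w|}/y_0.$$
The *root* of a component is its outer stem together with the loop that this stem encloses. By (1), the stem and the loop are independent. Given the root, the children are independent Boltzmann components.

Let $\xi_1,\xi_2,\xi_3$ be the numbers of letters, arcs and children of the root. All their moments are finite, and
$$\ell:=\mathbb E\xi_1=\rho\Phi_z/y_0 .$$

Put $\alpha(\beta)=\log\rho(e^\beta)$. The asymptotics above are uniform for ζ near 1. The quasi-powers theorem [FS, §IX.5] therefore gives part 2, with $\mu=-\alpha'(0)$ and $\sigma^2=-\alpha''(0)$, provided these are positive.

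Let $e^{\chi(\beta)}$ be the value of $y$ solving (2) at $\zeta=e^\beta$. Differentiate the identity $\log\Phi(e^\alpha,e^\chi,e^\beta)=\chi$ twice and use $\Phi_y=1$. This gives
$$\mu=\frac{\mathbb E\xi_2}{\ell}>0,\qquad \sigma^2=\frac{\operatorname{Var}\big(-\mu\xi_1+\xi_2+\chi'(0)\xi_3\big)}{\ell}.$$
Two childless roots with the same stem and with loop lengths θ and $\theta+1$ give different values of this random variable. Hence $\sigma>0$.

### Comparison with stickiness

The stickiness count satisfies (1) with series $L_{\rm st}$ and $\Psi_{\rm st}$. These retain only the loops whose shapes are permitted for a homopolymer, so they are coefficientwise at most $L$ and Ψ.

If $p<1$, take a childless loop of length $\theta+2$ whose end letters do not pair. It contributes to $L$ but not to $L_{\rm st}$. So for some $\rho'>\rho$,
$$\Phi_{\rm st}(\rho',y_0)<y_0,\qquad \Psi(\rho',y_0)<\infty .$$
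Iterating $\Phi_{\rm st}(\rho',\cdot)$ from 0 gives $Y_{\rm st}(\rho')\le y_0$. The stickiness series therefore converges at $\rho'$, which proves part 3. ∎

### Explicit formulas in model G

Index matrices by $\Sigma\cup\{\varnothing\}$. Let $M$ record the weights of segments by their first and last letters:
$$M_{ab}=z\nu_a\mathbf 1_{a=b}+\frac{z^2\nu_a\nu_b}{1-z},\qquad M_{\varnothing\varnothing}=1,\qquad M_{a\varnothing}=M_{\varnothing a}=0.$$
Let $C_{ab}=0$ if $a\bowtie b$, and let all other entries of $C$ be 1. Put $T=MC$ and $\Delta=\det(I-yT)$.

The inner loops with $k\ge1$ children have total weight $y^k\operatorname{tr}T^{k+1}$, except that the loop ∘ must be removed. Hence
$$L=z^\theta+z^{\theta+1}+\frac{(1-p)z^{\theta+2}}{1-z}-y-\operatorname{tr}T-\frac{\Delta_y}{\Delta},\qquad \Psi=\mathbf 1^{\mathsf T}(I-yT)^{-1}M\mathbf 1 .$$

For uniform RNA, put $v=z/(1-z)$. Then $\operatorname{tr}T=1+(3z+5v)/8$, and the symmetry A↔C, U↔G gives the factorization
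$$\Delta=\Big(1-\frac{zy}4-\frac{z^2y^2}{16}\Big)\Big(1-\Big(1+\frac{z+5v}8\Big)y-\frac{v(4+z)}{16}y^2+\frac{zv}{16}y^3\Big).$$
The table was obtained by solving (2) and its stickiness analogue numerically. No proof uses these values.

## 3. Deterministic inequalities

### Tools for model S

For a set $E$ of arcs on $n$ positions, let $m(E)$ be the number of maximal matchings contained in $E$. Let $E^i$ be $E$ without the arcs at position $i$. Then
$$E\subseteq E'\ \Longrightarrow\ m(E)\le m(E'),\qquad\qquad m(E)\le n\,m(E^i).\tag{4}$$

For the first inequality, extend each maximal $S\subseteq E$ to a maximal $S'\subseteq E'$. Then $S'\cap E=S$, so this map is injective.

For the second, the maximal matchings that leave $i$ free are maximal in $E^i$. Those containing a given arc at $i$ correspond to the maximal matchings of a subset of $E^i$, namely the arcs compatible with that arc. Apply the first inequality to each such subset.

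### Tools for model G

Adding an extension creates no crossing and shortens no stem. It creates at most one new extension, the next arc in the same direction. We can therefore *complete* a structure to a locally optimal one by adding extensions in some fixed order. The added arcs form runs, at most one for each initial extension.

A *defect* of a matching is an extension, a stem with fewer than $\tau+1$ arcs, or a stem containing an arc that is not allowed. For $|w|=n$,
$$\#\{\text{matchings on }w\text{ with at most }b\text{ defects}\}\le(n+1)^{15b}N(w).\tag{5}$$

To prove this, delete the defective stems and then complete. Deleting a stem creates at most four extensions, since a new extension must enter one of the two freed strands from one of its two sides. So at most $5b$ runs are deleted or added. Each run is specified by three integers, and (5) follows.

### Concatenation, mutation and cutting

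For an interval $I$, write $w_I$ for the factor of $w$ on $I$, and $w_{I^c}$ for the word left after deleting that factor.

**Lemma 1.** There is a constant $C$ such that the following hold.

(a) $F(xx')\ge F(x)+F(x')$ for all words $x,x'$.

(b) Changing one letter of a word of length $n$ changes $F$ by at most $C\log(n+1)$.

(c) If $|w|=n\ge6$, then, with the maximum taken over intervals $I$,
$$F(w)\le C\log n+\max_{n/3\le|I|\le2n/3}\big(F(w_I)+F(w_{I^c})\big).$$

*Proof.* (a) In model S, apply (4) to the set of allowed arcs lying within $x$ or within $x'$. In model G, juxtapose two locally optimal structures and complete. Every added arc joins $x$ to $x'$, so the map is injective.

(b) In model S, the two words have the same set $E^i$, and (4) applies. In model G, a locally optimal structure on one word has at most two defects on the other. These are the stem through the changed position, or extensions ending at that position. Apply (5).

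(c) Fix a locally optimal structure $S$. Call an interval *closed* if no arc joins it to its complement. Choose a shortest closed interval $I$ with $|I|\ge n/3$.

If the ends of $I$ are paired together, its interior is closed, so $|I|<n/3+2$. Otherwise $I$ is a union of two shorter closed intervals. In both cases $|I|\le2n/3$. There are at most $n^2$ choices of $I$, so it suffices to count the possible restrictions of $S$ to $I$ and to $I^c$.

In model S, the restriction to $I$ is saturated. The restriction to $I^c$ is maximal among the allowed arcs of $w$ with both endpoints outside $I$. Any such arc that is no longer allowed in $w_{I^c}$ has an endpoint among the θ positions preceding $I$. By (4), there are at most $n^\theta N(w_{I^c})$ restrictions to $I^c$.

In model G, at most one stem is divided between the two restrictions. So the restriction to $I$ has at most one defect. The restriction to $I^c$ has at most $\theta+3$ defects: the divided stem, at most θ stems with an arc that has become too short, and at most two extensions at the new junction. Apply (5). ∎

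### Insertion

Some word has $N\ge2$. In model S, take $a^{\theta+1}bb$ with $a\bowtie b$. In model G, take any word with a nonempty structure, and note that the empty structure is also locally optimal. By Lemma 1(a), $\gamma_{\max}>1$.

The next lemma has no loss depending on the length of the surrounding word. Section 6 relies on this.

**Lemma 2.** For every $\lambda'<\log\gamma_{\max}$ there are arbitrarily long words $u$ such that
$$F(xux')\ge F(xx')+\lambda'|u|\qquad\text{for all words }x,x'.$$

*Proof.* In model S, the allowed arcs of $xx'$ and of $u$ remain allowed in $xux'$, and the two families do not cross. So (4) gives $N(xux')\ge N(xx')N(u)$, which suffices.

Now consider model G. Fix a word Λ containing every word of length $2\tau+1$ as a factor. Let $v$ be a long word that maximizes $N$ among words of its length, and put $u=v\Lambda v$. We show that
$$N(xux')\ge \frac{N(xx')\,(N(v)-1)^2}{(|u|+2\theta+4\tau+1)^{20}}.\tag{6}$$
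The lemma follows by letting $|v|\to\infty$.

*Construction.* Take a locally optimal structure $S$ on $xx'$, and nonempty locally optimal structures $T_1,T_2$ on the two copies of $v$.

Divide each stem of $S$ into runs of between $\tau+1$ and $2\tau+1$ arcs. Inserting $u$ breaks at most one strand of one of these runs. If it does, move that strand to an occurrence of the same word in Λ. Let $J_0$ be the interval formed by $u$ and the vacated positions.

The move preserves the order of the paired positions of $S$. Every moved arc spans a copy of $v$, so it is long enough to be allowed. Each of the chosen runs remains a run. Adding $T_1$ and $T_2$ therefore gives a structure $R$ on $xux'$. Let $R^+$ be its completion.

*The completion is local.* Let $J$ be the interval of positions within distance $\theta+2\tau$ of $u$. We claim that the completion adds at most nine runs, each of which has a strand inside $J$.

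Each added run starts with an extension $e'$ stacked on some $e\in R$. A growing strand cannot pass a paired position of $T_1$ or $T_2$. There are four cases.

1. *The arc $e$ belongs to some $T_i$.* Since $T_i$ is locally optimal, $e'$ leaves that copy of $v$. There are at most two such extensions for each copy. The strand growing towards the other copy stays in $u$.
2. *The arc $e$ was moved.* There are at most two such extensions. The strand growing from Λ stays in $u$.
3. *The arc $e$ is an unmoved arc of $S$, and $e'$ has an endpoint in $J_0$.* The corresponding strand enters $J_0$ at one of its two ends, so there are at most two such extensions. That strand stays in $J_0$.
4. *The arc $e$ is an unmoved arc of $S$, and $e'$ has no endpoint in $J_0$.* Then in $xx'$ the arc $e'$ also has free endpoints and is stacked on $e$. It is not an extension of $S$, so it must surround the insertion point and have span at most θ in $xx'$. Hence $e$ is the innermost arc of $S$ surrounding that point. There is at most one such extension, and its run lies in $J$.

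This proves the claim.

*Decoding.* Given $R^+$, these at most nine strands determine $R$. The interval $J_0$ then determines $S$, $T_1$ and $T_2$. So ten subintervals of $J$, possibly empty, suffice to invert the construction. There are at most $(|J|+1)^{20}$ choices for them, which gives (6). ∎

## 4. Proof of Theorem B

Superadditivity and concentration are used here as in [GK]. Obtaining a rate from an approximate reverse inequality follows an idea used by Alexander [A] for longest common subsequences.

Put $f_n=\mathbb EF(W_n)$. By Lemma 1(a) and Fekete's lemma,
$$\lambda:=\lim f_n/n=\sup f_n/n$$
exists. It is positive because some word has $N\ge2$. Set
$$\gamma_q=e^\lambda,\qquad r_n=\lambda n-f_n.$$
The sequence $r_n$ is nonnegative, subadditive and $o(n)$. By Jensen's inequality, $1<\gamma_q\le\gamma\le\gamma_{\max}$.

Lemma 1(b) and McDiarmid's inequality give
$$\mathbb P\big(|F(W_n)-f_n|\ge t\big)\le2\exp\Big(-\frac{c't^2}{n\log^2(n+1)}\Big).\tag{7}$$
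This proves the variance bound. Put $\phi(n)=\sqrt n\log^{3/2}(n+1)$. By the Borel–Cantelli lemma, $F(W_n)-f_n=O(\phi(n))$ almost surely. It remains to show that $r_n=O(\phi(n))$.

Take expectations in Lemma 1(c). For each fixed $I$, both words on the right have i.i.d. letters. By (7) and a union bound over the at most $n^2$ intervals, their largest deviation from the mean has expectation $O(\phi(n))$. Hence some $m\in[n/3,2n/3]$ satisfies
$$r_m+r_{n-m}\le r_n+O(\phi(n)).$$
After replacing $m$ by $n-m$ if necessary,
$$\frac{r_m}{m}\le\frac{r_n}{n}+O\Big(\frac{\phi(n)}n\Big).\tag{8}$$

Fix $k\ge6$. Start from an $n>k$ so large that $r_n/n\le1/k$. Iterate (8) until the index first reaches a value $m\le k$. Then $m>k/3$. Read backwards, the indices grow geometrically, so the errors sum to $O(\phi(k)/k)$. Thus $r_m=O(\phi(k))$.

Subadditivity now gives $r_k\le O(\phi(k))+r_{k-m}$, where $k-m<2k/3$. Iterating this inequality gives $r_k=O(\phi(k))$. ∎

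## 5. Some words have exponentially more structures than the average

**Proposition 3.** If a letter $a$ does not pair with itself, then $\gamma<\gamma_{\max}$.

*Proof.* Suppose that $\gamma=\gamma_{\max}$. We first show that weighting words by $N$ would then leave the frequency of each factor $a^m$ unchanged. We then show that the tree decomposition makes this impossible.

**Step 1: frequencies.** On words of length $n$, define the probability
$$Q_n(w)=\frac{\nu(w)N(w)}{\mathbb EN(W_n)}.$$
Our assumption gives $Q_n(w)\le e^{o(n)}\nu(w)$, uniformly in $w$.

Let $\operatorname{occ}_m(w)$ count the occurrences of the factor $a^m$, overlaps included. Under ν, a fixed deviation of $\operatorname{occ}_m/n$ from $\nu_a^m$ has exponentially small probability, by McDiarmid's inequality. Hence, for each $m\ge1$,
$$\mathbb E_{Q_n}[\operatorname{occ}_m]/n\longrightarrow\nu_a^m.\tag{9}$$

**Step 2: passage to the Boltzmann law.** Call an occurrence in a component a *top* occurrence if it is not contained in a single child. Let $O_m(z)$ be the series of components with a marked top occurrence of $a^m$. Let $E_m(z)$ be the series of whole structures with a marked occurrence not contained in any component.

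Such an occurrence starts at a letter of the root or exterior loop, or within the last $m$ letters of a child. Since Φ and Ψ converge beyond $(\rho,y_0)$, both $O_m(\rho)$ and $E_m(\rho)$ are finite.

The series $Y_m$ of components with any marked occurrence satisfies $Y_m=O_m+\Phi_yY_m$. So the series of structures with a marked occurrence, and the series of structures with a marked position, are respectively
$$E_m+\frac{\Psi_y\,O_m}{1-\Phi_y}\qquad\text{and}\qquad z\Psi_z+\frac{\Psi_y\,z\Phi_z}{1-\Phi_y}.$$
All derivatives here are evaluated at $(z,Y(z))$.

As $z\uparrow\rho$, the second series diverges, and the ratio of the first to the second tends to $O_m(\rho)/(\rho\Phi_z)$. By (9), the ratio of their coefficients tends to $\nu_a^m$. These two limits must agree.

The expected number of top occurrences of $a^m$ in a Boltzmann component is therefore $\omega_m=O_m(\rho)/y_0=\ell\,\nu_a^m$. Equivalently,
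$$\Omega(t):=\sum_{m\ge1}\omega_m(t/\nu_a)^m=\frac{\ell\,t}{1-t}.\tag{10}$$

**Step 3: long repetitions inside the root are rare.** Write the word of a Boltzmann component as
$$g_0c_1g_1\cdots c_kg_k,$$
where the $c_i$ are the words of its children. The words $g_i$ consist of the segments and strands of the root.

Let $\kappa_s$ be the expected total number of occurrences of $a^s$ inside the $g_i$. For $s=0$, count $|g_i|+1$ occurrences in $g_i$. We claim that
$$\kappa_s=O\big((s+1)(\rho\nu_a)^s\big).\tag{11}$$

Put $d=\theta+\tau+2$ and let $s\ge d$. In either model, shortening a marked factor $a^s$ of a permitted loop to $a^d$ leaves a permitted loop. This map on marked loops is injective, and it divides the weight by $(\rho\nu_a)^{s-d}$. So the expected number of occurrences in the loop is $O((\rho\nu_a)^s)$.

The same bound holds for the strands. Here we delete $s-d$ arcs, and the weight of each, summed over the partner letter, is at most $\rho^2\nu_a\le\rho\nu_a$.

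An occurrence cannot meet both strands, because $a$ does not pair with itself. Any remaining occurrence therefore splits into one strand part and one loop part. The stem and the loop are independent, so summing over the splitting point proves (11).

Since $\rho<1$, the series $K(t)=\sum_{s\ge0}\kappa_s(t/\nu_a)^s$ has radius of convergence greater than 1.

**Step 4: the contradiction.** Define
$$A(t)=\sum_{j\ge1}\mathbb P(\text{a Boltzmann component begins with }a^j)\,(t/\nu_a)^j.$$
By reversal symmetry, suffixes give the same series.

No component word is a power of $a$, because its end letters pair. So every top occurrence of $a^m$ consists of a suffix of some $c_i$, a factor of $g_i$, and a prefix of $c_{i+1}$, where some of these parts may be empty.

Conversely, the root loop equals ∘∘ with some probability $\varepsilon_0>0$. In that case, a nonempty suffix of $c_1$ and a nonempty prefix of $c_2$, both powers of $a$, always form a top occurrence.

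The children are independent given the root. Therefore
$$\varepsilon_0A(t)^2\le\Omega(t)\le K(1)\,(1+A(t))^2\qquad(0<t<1).$$
By (10), $A$ converges for $|t|<1$, and
$$A(t)\asymp(1-t)^{-1/2}\qquad\text{as }t\uparrow1.\tag{12}$$

On the other hand, a prefix $a^j$ either lies in $g_0$, or consists of all of $g_0$ followed by a nonempty prefix of $c_1$. Hence $A=B+HA$, where
$$B(t)=\sum_{j\ge1}\mathbb P(g_0\text{ begins with }a^j)(t/\nu_a)^j,\qquad H(t)=\sum_{j\ge1}\mathbb P(k\ge1,\ g_0=a^j)(t/\nu_a)^j.$$
Both series are coefficientwise at most $K$, and $H(0)=0$. So $A=B/(1-H)$ is meromorphic in a disc of radius greater than 1. Its order at $t=1$ is an integer, which contradicts (12). ∎

## 6. Proof of Theorem C

We plant a favourable word at random places. Biased random modifications have been used to bound fluctuations in sequence comparison; see [LM].

Proposition 3 gives $\gamma_q\le\gamma<\gamma_{\max}$. Fix $\varepsilon>0$ with $\lambda+\varepsilon<\log\gamma_{\max}$. By Lemma 2, there are words $u$ of arbitrarily large length $k$ such that
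$$F(xux')\ge F(xx')+(\lambda+\varepsilon)k\qquad\text{for all }x,x'.\tag{13}$$
Fix such a word with $\varepsilon k\ge1$.

Let $n=kb$, and divide an i.i.d. word into $b$ blocks of length $k$. Overwrite each block by $u$, independently with probability δ. Let $W$ be the resulting word, $\mathbb P_\delta$ its law, and Π the number of overwritten blocks.

Deleting the overwritten blocks leaves a word $W'$. Given Π, it is distributed as $W_{n-k\Pi}$. Repeated use of (13) gives
$$F(W)-\lambda n\ge\big(F(W')-\lambda|W'|\big)+\Pi.\tag{14}$$

The density of $\mathbb P_\delta$ with respect to the i.i.d. law $\mathbb P$ has second moment
$$\big(1+\delta^2(\nu(u)^{-1}-1)\big)^b\le e^{b\delta^2/\nu(u)}.$$
Let $\mathcal E=\{F\ge\lambda n+\delta b/2\}$. By the Cauchy–Schwarz inequality,
$$\mathbb P(\mathcal E)\ge\mathbb P_\delta(\mathcal E)^2\,e^{-b\delta^2/\nu(u)}.\tag{15}$$

**Part 1.** Take $\delta=\nu(u)/4$. In probability, $\Pi/b\to\delta$, and $F(W')-\lambda|W'|=o(n)$ by Theorem B. So (14) gives $\mathbb P_\delta(\mathcal E)\to1$. By (15),
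$$\mathbb EN(W_n)\ge e^{\lambda n+\delta b/2}\,\mathbb P(\mathcal E)\ge(1-o(1))\,e^{\lambda n+\delta b/4}.$$
Hence $\gamma\ge\gamma_q\,e^{\delta/(4k)}>\gamma_q$.

**Part 2.** Suppose that $F(W_n)-\lambda n=o(\sqrt n)$ in probability. Take $\delta=b^{-1/2}$. Then $\Pi/\sqrt b\to1$ in probability, so (14) again gives $\mathbb P_\delta(\mathcal E)\to1$. Now (15) yields
$$\liminf_{b\to\infty}\ \mathbb P\big(F(W_{kb})\ge\lambda kb+\sqrt b/2\big)\ge e^{-1/\nu(u)}>0,$$
which is a contradiction.

**Part 3.** Let $n\ge k$ be arbitrary, and consider $\lfloor n/k\rfloor$ disjoint blocks of length $k$. By (13), for each of them,
$$\mathbb E[F(W_n)\mid\text{this block equals }u]-f_n\ge\varepsilon k-(r_{n-k}-r_n).$$

Call $n$ *good* if $r_{n-k}-r_n\le\varepsilon k/2$. The centred conditional expectations of $F(W_n)$ given the individual blocks are its projections onto mutually orthogonal subspaces. For good $n$, Bessel's inequality therefore gives
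$$\operatorname{Var}F(W_n)\ge\lfloor n/k\rfloor\,\nu(u)\,(\varepsilon k/2)^2 .$$

The numbers $r_k+r_{n-k}-r_n$ are nonnegative by subadditivity. Their Cesàro mean over $n$ tends to $r_k$, because the sum telescopes and $r_n=o(n)$. By Markov's inequality, the integers that are not good have upper density at most $2r_k/(\varepsilon k)$. This is less than η when $k$ is chosen large enough. ∎

## 7. Remarks

**Energies with loop penalties.** The theorems also cover a family of Turner-type energies. Give each stack an arbitrary negative, sequence-dependent energy. Give every other inner loop with $m$ free letters the energy $c_0+c_1\log(1+m)$, where $c_1\ge0$ and $c_0>c_1\log3$. Give the exterior loop energy 0.

Adding an extension strictly lowers this energy. Adding any other arc raises it by at least $c_0-c_1\log3$, because $(1+m_1)(1+m_2)\ge(3+m_1+m_2)/3$. So the local minima under adding or removing one arc are exactly the structures of model G with $\tau=1$.

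**Open questions.** The proofs do not give a closed form for $\gamma_q$. They also leave open whether the linear variance bound holds for every large $n$, and whether $\log N(W_n)$ is asymptotically Gaussian.
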